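\documentclass[paper=a4,fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sh}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\kl}{\operatorname{kl}}

\title{Relative deviation inequalities with optimal constants for VC-subgraph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the multiplicative Chernoff bound holds uniformly over a class of sets, or of
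$[0,1]$-valued functions, at the sole cost of a factor equal to the shatter coefficient at the
sample size $n$. In either direction, the probability of a relative deviation larger than
$t/\sqrt n$ is at most $\Sh(n)e^{-t^2/2}$, where $\Sh$ counts the traces of the sets or of the
subgraphs. Earlier bounds have the form $C\,\Sh(2n)e^{-t^2/4}$, or approach the exponent $1/2$ by
enlarging the ghost sample. The leading constant, the exponent and the power of $\Sh(n)$ are all
optimal. The proof replaces the usual symmetrization by a rejection sampling scheme and a counting
argument. It also gives uniform versions of the Hoeffding and Kullback--Leibler bounds, and a uniform
empirical Bernstein inequality whose two constants are optimal. As an application, we obtain narrower
confidence bands for kernel density estimators, simultaneously in location and bandwidth.

\medskip
\noindent\textbf{Keywords:} Vapnik--Chervonenkis inequality; Relative deviations; Chernoff bound;
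Empirical Bernstein inequality; Kernel density estimation.
\end{abstract}

\section{Introduction}

The inequalities of \citet{vc1971} say that, for the purpose of a union bound, an infinite class of
sets behaves roughly like the finite collection of its traces on a sample. Their relative versions, in
which the error is compared with the square root of the probability being estimated, are a basic tool
in classification \citep{dgl1996,bbl2005} and in local nonparametric methods \citep{chaudhuri2010}.
The standard proofs compare the sample with a second, ``ghost'' sample. This step increases the number
of traces and weakens the exponent. We show that both losses can be avoided.

Throughout, $Z_1,Z_2,\dots$ are independent with law $P$ on a measurable space $S$, and $P_n$ is the
empirical measure of the first $n$ of them. For a class $\cA$ of measurable sets, $\Sh_\cA(n)$ is the
largest number of traces that $\cA$ can have on $n$ points. The classical relative deviation inequality
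\citep{anthony1993} is
\begin{equation}\label{eq:classical}
\PP\left(\exists A\in\cA:\ P(A)-P_n(A)>t\sqrt{\frac{P(A)}n}\right)\le C\,\Sh_\cA(2n)\,e^{-t^2/4},
\end{equation}
with $C=4$; see also \citet{cortes2019}. Recently, \citet{portier2026} obtained $C=3/2$, proved the
companion bound for $(P_n-P)/\sqrt{P_n}$ with $C=1$, and asked whether these constants are optimal. For
a single set, however, Chernoff's bound gives $e^{-t^2/2}$. This exponent can be approached with a
ghost sample of size $m\gg n$, but $\Sh_\cA(2n)$ then becomes $\Sh_\cA(n+m)$. The trade-off is optimized by
\citet{catoni2004} and \citet{leboeuf2021}, whose bounds are, to our knowledge, the best explicit ones
available. It is also present for additive deviations, where \citet{devroye1982} reaches Hoeffding's
exponent $e^{-2n\varepsilon^2}$ with the factor $\Sh_\cA(n^2)$. In another direction,
\citet{iosevich2026} refine the last step of the classical proof by a normal approximation.

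Our first result removes the trade-off. For all $n\ge1$ and $t>0$,
\[
\PP\left(\exists A\in\cA:\ P(A)-P_n(A)>t\sqrt{\frac{P(A)}n}\right)\le \Sh_\cA(n)\,e^{-t^2/2},
\]
and the same is true with $P$ and $P_n$ exchanged. This is exactly what Chernoff's bound and a union
bound would give for a class with $\Sh_\cA(n)$ members. It implies every valid inequality of the form
$C\,\Sh_\cA(n)^ae^{-bt^2}$. In particular, the constant $3/2$ in \eqref{eq:classical} is not optimal, and
the constant $1$ is.

For a class $\cF$ of $[0,1]$-valued functions, \citet[Theorem~3]{portier2026} bounds the probability that
$P(f)-P_n(f)>\gamma+t\sqrt{P(f)/n}$ for some $f\in\cF$ by $\Sh_{\sg(\cF)}(2n)e^{-t^2/4}$. Here $\sg(\cF)$
is the class of subgraphs, and the shift $\gamma$ must satisfy $t\sqrt{n\gamma}\ge16/9$. Our second and
main result is that no shift is needed and that functions cost no more than sets:
\[
\PP\left(\exists f\in\cF:\ P(f)-P_n(f)>t\sqrt{\frac{P(f)}n}\right)\le \Sh_{\sg(\cF)}(n)\,e^{-t^2/2},
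\]
again in both directions. The same argument gives a uniform bound in terms of the sample variance.
Earlier bounds of that kind involve $L_\infty$-covering numbers \citep{maurer2009} or also the true variance
\citep{panchenko2003}. We stress that our results concern bounds by the shatter coefficient. Chaining
\citep{talagrand1994,li2001} removes a factor $\log n$ for sets whose probability is bounded away from
zero, with unspecified or very large constants, and it remains better asymptotically in that regime.

All the results follow from a maximal inequality for the products
$\prod_i\{1+\lambda(P(f)-f(Z_i))\}$, uniform in $f$ and in $\lambda$. For one function, such products
are the wealth processes of \citet{waudby2024} and \citet{orabona2024}, and \citet{jang2023} give
PAC-Bayes versions. \citet{ming2026} recently proved that, for one function, the supremum over $\lambda$
comes at no cost. We borrow from them the expansion in symmetric polynomials and the first-passage
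decomposition. From \citet{portier2026} we borrow the passage from functions to subgraphs through
auxiliary uniform variables. The new ingredients concern uniformity in $f$. The product is the
density of a rejection sampler which sees $f$ only through its trace on $n$ points, and the
association inequality used by \citet{ming2026} has a counterpart for numbers of traces
(Lemma~\ref{lem:count}). Bounding a supremum of densities by a number of possible messages is in the
spirit of the data-processing inequality for maximal leakage \citep{issa2020}.

For kernel density estimation, our inequality and a direct count of the subgraphs reduce the constants
$40q$ and $120q$ of \citet[Theorem~8]{portier2026}, where $q$ is the number of modes of the kernel, to
$4$ and $4$, with $q$ appearing only inside the logarithm.

Sections~\ref{sec:sets} and~\ref{sec:functions} state the results for sets and for functions.
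Section~\ref{sec:kde} treats density estimation, and Section~\ref{sec:proofs} contains the proofs.

\section{A sharp VC inequality for sets}\label{sec:sets}

Let $\cA$ be a nonempty class of measurable subsets of $S$, taken countable so that all events below
are measurable. Its shatter coefficient is
\[
\Sh_\cA(n)=\max_{z_1,\dots,z_n\in S}\bigl|\{(\ind_A(z_1),\dots,\ind_A(z_n)):A\in\cA\}\bigr| .
\]
If $\cA$ has VC dimension $v$, the Sauer--Shelah lemma states that $\Sh_\cA(n)\le\sum_{k=0}^v\binom nk$,
which is at most $(en/v)^v$ when $n\ge v\ge1$ \citep[Chapter~13]{dgl1996}. The following theorem is
slightly stronger than announced, since each normalization contains an additional factor that is at
most one.

\begin{theorem}\label{th:sets}
For all $n\ge1$ and $t>0$,
\[
\PP\left(\exists A\in\cA:\ P(A)-P_n(A)>t\sqrt{\frac{P(A)(1-P_n(A))}n}\right)\le\Sh_\cA(n)\,e^{-t^2/2}
\]
and
\[
\PP\left(\exists A\in\cA:\ P_n(A)-P(A)>t\sqrt{\frac{P_n(A)(1-P(A))}n}\right)\le\Sh_\cA(n)\,e^{-t^2/2}.
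\]
\end{theorem}

The two tails are now symmetric: each statement is the other one applied to the complements. The
constants cannot be improved, even for the weaker normalizations $\sqrt{P(A)}$ and $\sqrt{P_n(A)}$.

\begin{proposition}\label{prop:opt}
Let $C,a,b>0$. Suppose that one of the two inequalities of Theorem~\ref{th:sets}, with the factor
$1-P_n(A)$ or $1-P(A)$ deleted, holds with right-hand side $C\,\Sh_\cA(n)^ae^{-bt^2}$ for all $n$, $t$, $P$
and all finite classes $\cA$. Then $C\ge1$, $b\le1/2$ and $a\ge2b$. Consequently,
\[
C\,\Sh_\cA(n)^ae^{-bt^2}\ge1\wedge\Sh_\cA(n)e^{-t^2/2}.
\]
\end{proposition}

The other standard bounds for a binomial variable have uniform versions too. Write
$\kl(x,p)=x\log(x/p)+(1-x)\log((1-x)/(1-p))$. We state the lower tails; the upper tails follow by
taking complements.

\begin{theorem}\label{th:chernoff}
Let $n,r\ge1$ be integers and let $u,\varepsilon>0$.
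\begin{enumerate}[label=(\roman*)]
\item We have
\[
\PP\left(\exists A\in\cA:\ P(A)^{r+1}\le P_n(A)<P(A),\ n\kl(P_n(A),P(A))>u\right)\le\Sh_\cA(rn)\,e^{-u}.
\]
\item Put $\theta=e^{4\varepsilon}-1$. If $\theta\le r$, then
\[
\PP\left(\exists A\in\cA:\ P(A)-P_n(A)>\varepsilon\right)\le\Sh_\cA(rn)\,e^{-2n\varepsilon^2}.
\]
If $\theta\le1$ and $\cA$ has VC dimension $v$, the factor $\Sh_\cA(rn)$ can be replaced by
$\sum_{k=0}^v\binom nk\theta^k$.
\item We have
\[
\PP\left(\exists A\in\cA:\ P_n(A)=0,\ P(A)>\varepsilon\right)\le\Sh_\cA(rn)\,(1+\varepsilon+\dots+\varepsilon^r)^{-n}.
\]
\end{enumerate}
\end{theorem}

The main case is $r=1$. Part (i) then gives the exact Chernoff exponent, with the factor $\Sh_\cA(n)$,
throughout the range $|P_n(A)-P(A)|\le P(A)(1-P(A))$. Some restriction on the range is necessary, as
shown after Theorem~\ref{th:product}. Part (ii) replaces Devroye's $\Sh_\cA(n^2)$ by $\Sh_\cA(n)$ for
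$\varepsilon\le(\log2)/4\approx0.173$. When $\varepsilon$ is of order $n^{-1/2}$, the last factor in (ii) is of
order $n^{v/2}$, instead of $n^{2v}$. Part (iii) improves the bound $\Sh_\cA(2n)2^{-n\varepsilon}$ of
\citet{portier2026}, itself a refinement of \citet{blumer1989}, to $\Sh_\cA(n)(1+\varepsilon)^{-n}$.

As an illustration, take the example of \citet{catoni2004}: $n=1000$, $v=10$, $P_n(A)=0.2$ and confidence
level $0.99$, with the estimate $\Sh_\cA(m)\le(em/v)^v$. The upper confidence bound on $P(A)$ given by
\eqref{eq:classical} with $C=3/2$ is $0.606$, and Section~4 of \citet{catoni2004} reports $0.426$.
Theorem~\ref{th:sets} gives $0.397$. Theorem~\ref{th:chernoff}(i) with $r=1$, which holds on the same
event, lowers this to $0.360$.

\section{A sharp VC inequality for functions}\label{sec:functions}

Let $\cF$ be a nonempty countable class of measurable functions from $S$ to $[0,1]$. The subgraph of $f$ is
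$\{(z,y)\in S\times[0,1]:y<f(z)\}$, and $\sg(\cF)$ is the class of these sets. Our bounds involve only the
expected number of their traces. Let $U_1,U_2,\dots$ be independent, uniform on $(0,1)$ and independent
of $(Z_i)_{i\ge1}$, and set
\[
N_\cF(m)=\EE\,\bigl|\bigl\{(\ind\{U_i<f(Z_i)\})_{i\le m}:f\in\cF\bigr\}\bigr|,\qquad N_\cF(0)=1.
\]
Clearly $N_\cF(m)\le\Sh_{\sg(\cF)}(m)$. If $\cF=\{\ind_A:A\in\cA\}$, then $N_\cF(m)\le\Sh_\cA(m)$.

\begin{theorem}\label{th:functions}
For all $n\ge1$ and $t>0$,
\[
\PP\left(\exists f\in\cF:\ P(f)-P_n(f)>t\sqrt{\frac{P(f)(1-P_n(f))}n}\right)\le N_\cF(n)\,e^{-t^2/2}
\]
and
\[
\PP\left(\exists f\in\cF:\ P_n(f)-P(f)>t\sqrt{\frac{P_n(f)(1-P(f))}n}\right)\le N_\cF(n)\,e^{-t^2/2}.
\]
Theorem~\ref{th:chernoff} also holds for $\cF$, with $N_\cF$ in place of $\Sh_\cA$ and with $v$ the VC dimension
of $\sg(\cF)$.
\end{theorem}

This is a consequence of the next result. For $p\in[0,1]$, let $\Lambda_0(p)=0$ and
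$\Lambda_r(p)=1+p+\dots+p^{r-1}$ for $r\ge1$. Define
\[
W_n(f,\lambda)=\prod_{i=1}^n\bigl\{1+\lambda\,(P(f)-f(Z_i))\bigr\}.
\]

\begin{theorem}\label{th:product}
For all integers $n,r\ge1$ and all $s>0$,
\[
\PP\bigl(\exists f\in\cF,\ \exists\lambda\in[0,\Lambda_r(P(f))]:\ W_n(f,\lambda)>s\bigr)\le\frac{N_\cF(rn)}s .
\]
In particular, the supremum of $W_n$ over $\cF\times[0,1]$ exceeds $s$ with probability at most $N_\cF(n)/s$.
\end{theorem}

When $\cF$ has one element, this is contained in the inequality of \citet{ming2026}. At the other extreme,
let $P$ be uniform on $M\gg n$ points, let $\cA$ consist of all subsets, and let $A$ be the complement of the
sample. Then
\begin{equation}\label{eq:example}
\Sh_\cA(n)=2^n,\qquad P_n(A)=0,\qquad P(A)\ge1-n/M .
\end{equation}
Thus $W_n(\ind_A,\lambda)\to(1+\lambda)^n$ as $M\to\infty$. For $r=1$, the bound is therefore attained in the limit,
and the interval $[0,1]$ cannot be enlarged. Since $\kl(P_n(A),P(A))\to\infty$, the example also shows that
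Theorem~\ref{th:chernoff}(i) would fail without a lower bound on $P_n(A)$.

The product $W_n$ depends on the whole sample and not only on its mean, so it can adapt to the variance.
Write $V_n(f)=P_n(f^2)-P_n(f)^2$ and note that $V_n(f)\le P_n(f)(1-P_n(f))$.

\begin{corollary}\label{cor:bernstein}
Let $\delta\in(0,1)$ and $\ell\ge\log(N_\cF(n)/\delta)$. With probability at least $1-\delta$, for all $f\in\cF$,
\[
n(P(f)-P_n(f))\le\sqrt{2nP(f)\ell}\ \wedge\left(\sqrt{2nV_n(f)\ell}+\frac{\ell}{\log2}\right).
\]
With probability at least $1-\delta$, for all $f\in\cF$,
\[
n(P_n(f)-P(f))\le\sqrt{2nP_n(f)\ell}\ \wedge\left(\sqrt{2nP(f)\ell}+2\ell\right)
\wedge\left(\sqrt{2nV_n(f)\ell}+\frac{\ell}{\log2}\right).
\]
\end{corollary}

Both constants in the empirical Bernstein bound $\sqrt{2nV_n\ell}+\ell/\log2$ are optimal. For the first, apply the
central limit theorem to one nonconstant function and let $\delta\to0$. For the second, use \eqref{eq:example}, where
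$V_n=0$. A constant $c$ in front of $\ell$ must satisfy $n\le c\,(n\log2+\log(1/\delta))$ for every $n$, so
$c\ge1/\log2\approx1.44$. In comparison, Corollary~4 of \citet{portier2026} has $4$ under the square root, $4\ell$ or
$12\ell$ as second term, $\Sh_{\sg(\cF)}(2n)$ in $\ell$, and no variance.

\section{Application to kernel density estimation}\label{sec:kde}

Let $X_1,\dots,X_n$ be independent real random variables with a common density, and let $K:\mathbb R\to[0,1]$ be a
kernel. For $h>0$, put $K_h(u)=K(u/h)/h$ and
\[
\hat f_{n,h}(x)=\frac1n\sum_{i=1}^nK_h(x-X_i),\qquad
\hat\sigma_{n,h}^2(x)=\frac1n\sum_{i=1}^n\bigl(K_h(x-X_i)-\hat f_{n,h}(x)\bigr)^2 .
\]
We bound the distance from $\hat f_{n,h}$ to the smoothed density $f_h=\EE\hat f_{n,h}$, under the assumption that
\begin{equation}\label{eq:kernel}
\text{for every $y\in[0,1]$, the set $\{u:K(u)>y\}$ is a union of at most $q$ intervals.}
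\end{equation}
Unimodal kernels satisfy \eqref{eq:kernel} with $q=1$. More generally, it holds when the line splits into $q$
intervals on each of which $K$ first increases and then decreases. It therefore covers the kernels of
\citet{portier2026}, with the same $q$ and without one-sided continuity.

\begin{lemma}\label{lem:kernel}
Under \eqref{eq:kernel}, the class $\Psi=\{z\mapsto K((x-z)/h):x\in\mathbb R,\ h>0\}$ satisfies
$\Sh_{\sg(\Psi)}(n)\le8q^2n^2+1\le(3qn)^2$ for all $n\ge1$.
\end{lemma}

The corresponding estimate in \citet{portier2026} is $(n+1)^{10q}$. Together with Corollary~\ref{cor:bernstein}, the lemma
gives the following bands.

\begin{theorem}\label{th:kde}
Assume \eqref{eq:kernel}. Let $\delta\in(0,1)$ and $L=\log(3qn/\delta)$, and let $T$ be a countable subset of
$\mathbb R\times(0,\infty)$. With probability at least $1-2\delta$, for all $(x,h)\in T$,
\[
|\hat f_{n,h}(x)-f_h(x)|\le\sqrt{\frac{4L\,(\hat f_{n,h}(x)\wedge f_h(x))}{nh}}+\frac{4L}{nh}
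\]
and
\[
|\hat f_{n,h}(x)-f_h(x)|\le2\,\hat\sigma_{n,h}(x)\sqrt{\frac Ln}+\frac{3L}{nh}.
\]
If $K$ is continuous, one may take $T=\mathbb R\times(0,\infty)$.
\end{theorem}

Since $L\le q\log(3n/\delta)$, the first bound improves the bandwidth-uniform bound of
\citet[Theorem~8]{portier2026} by a factor of at least $\sqrt{10}$ in the leading term and $30$ in the second term. The
second bound is computable from the data. Its leading term is $2\sqrt L$ times the estimated standard error of
$\hat f_{n,h}(x)$, and for continuous $K$ it remains valid at a bandwidth chosen from the sample.

\section{Proofs}\label{sec:proofs}

\subsection{A rejection scheme and a counting lemma}

In this subsection $n$ is fixed and $\cF$ is finite. Arrange the positive integers in $n$ columns, column $i$ being
$\{i,i+n,i+2n,\dots\}$. At stage $k\ge0$, say that $f$ \emph{rejects} the index $j$ if $j\le k$ and $U_j<f(Z_j)$. Let
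$J_i^k(f)$ be the smallest index of column $i$ that $f$ does not reject, and set
$J^k(f)=(J_1^k(f),\dots,J_n^k(f))$. For a vector of indices $\mathbf j=(j_1,\dots,j_n)$, write
$Z_{\mathbf j}=(Z_{j_1},\dots,Z_{j_n})$. Note that
\begin{equation}\label{eq:trace}
J^k(f)\text{ is a function of the trace }(\ind\{U_j<f(Z_j)\})_{j\le k}.
\end{equation}
For $k=n$, the scheme simply replaces each $Z_i$, with probability $f(Z_i)$, by a new point at which $f$ is never evaluated.

For $f\in\cF$, $p=P(f)$ and an integer $a\ge0$, define
\[
e_a^f(x)=1+\Lambda_a(p)(p-f(x))=\Lambda_a(p)(1-f(x))+p^a .
\]
The two expressions agree because $(1-p)\Lambda_a(p)=1-p^a$. In particular, $e_a^f(x)$ is nonnegative and is a
nonincreasing function of $f(x)$.

\begin{lemma}\label{lem:law}
Let $k=an+b$ with integers $a\ge0$ and $0\le b\le n$. Then $Z_{J^k(f)}$ has density
\[
L_k^f(z)=\prod_{i\le b}e_{a+1}^f(z_i)\prod_{i>b}e_a^f(z_i)
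\]
with respect to $P^{\otimes n}$.
\end{lemma}

\begin{proof}
The columns are independent. Consider a column $i$ with $c$ indices not exceeding $k$, so that $c=a+1$ if $i\le b$ and $c=a$
otherwise. These indices are rejected independently, each with probability $p$. For a bounded measurable $g$, conditioning
on the number of initial rejections gives
\[
\EE\,g(Z_{J_i^k(f)})=\sum_{l=0}^{c-1}p^l\,P((1-f)g)+p^c\,P(g)=P(e_c^f\,g).\qedhere
\]
\end{proof}

Call a measurable set $B\subset S^n$ \emph{$f$-lower} if it is stable under replacing one coordinate $z_i$ by any point $x$
with $f(x)\le f(z_i)$. For a family $\mathbf B=(B^f)_{f\in\cF}$ of measurable subsets of $S^n$, let
\[
C_k(\mathbf B)=\bigl|\{J^k(f):\ f\in\cF,\ Z_{J^k(f)}\in B^f\}\bigr| .
\]
This counts distinct vectors of indices, not functions. By \eqref{eq:trace},
\begin{equation}\label{eq:CN}
\EE\,C_k(\mathbf B)\le N_\cF(k).
\end{equation}

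\begin{lemma}\label{lem:count}
If $B^f$ is $f$-lower for every $f\in\cF$, then $\EE\,C_k(\mathbf B)\le\EE\,C_{k+1}(\mathbf B)$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $i$ be the column containing $k+1$, so that $J_i^k(f)\le k+1$ for all $f$. We have $J^{k+1}(f)=J^k(f)$ unless
$J_i^k(f)=k+1$ and $U_{k+1}<f(Z_{k+1})$. In that case the $i$th coordinate becomes $k+1+n$ and the others do not change.
Hence the vectors $\mathbf j$ with $j_i\le k$ contribute equally to $C_k$ and $C_{k+1}$.

Fix a deterministic vector $\mathbf j$, with one index in each column, such that $j_i=k+1$. Let $\mathbf j^+$ be obtained from it by
changing $j_i$ to $k+1+n$. The pairs $\{\mathbf j,\mathbf j^+\}$ are disjoint. It thus suffices to show that, in expectation,
$\mathbf j$ and $\mathbf j^+$ together contribute at least as much to $C_{k+1}$ as $\mathbf j$ does to $C_k$.

Condition on all the variables other than $X=Z_{k+1}$ and $Y=Z_{k+1+n}$. This fixes $U=U_{k+1}$, the class
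$\mathcal G=\{f\in\cF:J^k(f)=\mathbf j\}$, and the coordinates of $Z_{\mathbf j}$ other than the $i$th. For $f\in\mathcal G$, let $G_f$ be the
set of $x\in S$ such that $Z_{\mathbf j}$, with its $i$th coordinate replaced by $x$, belongs to $B^f$. Put
$G=\bigcup_{f\in\mathcal G}G_f$. Because $B^f$ is $f$-lower,
\begin{equation}\label{eq:lower}
x\in G_f\ \text{ and }\ y\notin G_f\quad\Longrightarrow\quad f(y)>f(x).
\end{equation}
The contribution of $\mathbf j$ to $C_k$ is $\ind_G(X)$. The contributions of $\mathbf j$ and $\mathbf j^+$ to $C_{k+1}$ are $\alpha(X)$ and
$\beta(X,Y)$, where
\[
\alpha(x)=\ind\{\exists f\in\mathcal G:\ f(x)\le U,\ x\in G_f\},\qquad
\beta(x,y)=\ind\{\exists f\in\mathcal G:\ f(x)>U,\ y\in G_f\}.
\]
Under the conditioning, $X$ and $Y$ are independent with law $P$. The lemma therefore follows by integration from
\begin{equation}\label{eq:pair}
\alpha(x)+\beta(x,y)+\alpha(y)+\beta(y,x)\ge\ind_G(x)+\ind_G(y)\qquad\text{for all }x,y\in S,
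\end{equation}
which we now prove.

Suppose first that some $G_f$ contains both $x$ and $y$. According as $f(x)\le U$ or $f(x)>U$, we have $\alpha(x)=1$ or
$\beta(x,y)=1$. Likewise, $\alpha(y)=1$ or $\beta(y,x)=1$. The left-hand side of \eqref{eq:pair} is then at least $2$.

Suppose next that no $G_f$ contains both points. If $x\in G$, pick $f\in\mathcal G$ with $x\in G_f$. Then $y\notin G_f$, so
$f(y)>f(x)$ by \eqref{eq:lower}. If $f(x)\le U$, then $\alpha(x)=1$. Otherwise $f(y)>U$, and $\beta(y,x)=1$. This proves
$\alpha(x)+\beta(y,x)\ge\ind_G(x)$. By symmetry, $\alpha(y)+\beta(x,y)\ge\ind_G(y)$. Adding the two gives \eqref{eq:pair}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:product}}

Since $N_\cF\ge1$, we may assume $s\ge1$. The event in the theorem is the increasing union of the corresponding events for a
sequence of finite subclasses, and passing to a subclass can only decrease $N_\cF$. We may therefore also assume that $\cF$ is
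finite, and we fix an ordering of it. Let $m=rn$.

\medskip\noindent\emph{Reduction to symmetric densities.}
Let $M_k^f(z)$ be the average of $L_k^f$ over all permutations of the coordinates of $z$. Thus $M_0^f=1$ and, for $0\le b\le n$,
\[
M_{an+b}^f(z)=\binom nb^{-1}\sum_{|I|=b}\ \prod_{i\in I}e_{a+1}^f(z_i)\prod_{i\notin I}e_a^f(z_i).
\]
With $p=P(f)$, any $\lambda\in[0,\Lambda_r(p)]$ can be written as $(1-\tau)\Lambda_a(p)+\tau\Lambda_{a+1}(p)$ with $0\le a<r$ and
$\tau\in[0,1]$. Then $1+\lambda(p-f)=(1-\tau)e_a^f+\tau e_{a+1}^f$. Expanding the product,
\begin{equation}\label{eq:mixture}
W_n(f,\lambda)=\sum_{b=0}^n\binom nb\tau^b(1-\tau)^{n-b}M_{an+b}^f(Z_1,\dots,Z_n)\le\max_{k\le m}M_k^f(Z_1,\dots,Z_n).
\end{equation}
Define
\[
B_k^f=\Bigl\{z\in S^n:\max_{l\le k}M_l^f(z)>s\Bigr\},\qquad\mathbf B_k=(B_k^f)_{f\in\cF},\qquad B_k=\bigcup_{f\in\cF}B_k^f .
\]
These sets increase with $k$, are invariant under permutations of the coordinates, and are empty for $k=0$. Moreover $B_k^f$ is
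$f$-lower, because $M_l^f$ is an average of products of nonnegative factors which are nonincreasing in $f(z_i)$. By
\eqref{eq:mixture}, it suffices to prove that $s\,P^{\otimes n}(B_m)\le N_\cF(m)$.

\medskip\noindent\emph{First passage at stage $k$.}
Let $1\le k\le m$. If $z\in B_k\setminus B_{k-1}$, then $M_k^f(z)>s$ for some $f$. Let $D_k^f$ be the set of $z\in B_k\setminus B_{k-1}$ for
which $f$ is the first such function. The sets $D_k^f$, $f\in\cF$, are permutation invariant and form a partition of
$B_k\setminus B_{k-1}$. We claim that
\begin{equation}\label{eq:increment}
C_k(\mathbf B_k)-C_k(\mathbf B_{k-1})\ge\sum_{f\in\cF}\ind\{Z_{J^k(f)}\in D_k^f\}.
\end{equation}
Indeed, every vector counted by $C_k(\mathbf B_{k-1})$ is counted by $C_k(\mathbf B_k)$. Suppose that $\mathbf j=J^k(f)$ satisfies
$Z_{\mathbf j}\in D_k^f$. Then $\mathbf j$ is counted by $C_k(\mathbf B_k)$, as $D_k^f\subset B_k^f$. It is not counted by $C_k(\mathbf B_{k-1})$, as
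$Z_{\mathbf j}\notin B_{k-1}$. Finally, two different functions with this property give different vectors $\mathbf j$, because the sets $D_k^f$
are disjoint. This proves \eqref{eq:increment}.

By Lemma~\ref{lem:law} and the permutation invariance of $D_k^f$,
\[
\PP(Z_{J^k(f)}\in D_k^f)=\int_{D_k^f}L_k^f\,\mathrm dP^{\otimes n}=\int_{D_k^f}M_k^f\,\mathrm dP^{\otimes n}\ge s\,P^{\otimes n}(D_k^f).
\]
Taking expectations in \eqref{eq:increment} and then applying Lemma~\ref{lem:count} to $\mathbf B_{k-1}$, we get
\[
s\,P^{\otimes n}(B_k\setminus B_{k-1})\le\EE\,C_k(\mathbf B_k)-\EE\,C_k(\mathbf B_{k-1})
\le\EE\,C_k(\mathbf B_k)-\EE\,C_{k-1}(\mathbf B_{k-1}).
\]

\medskip\noindent\emph{Conclusion.}
Sum over $k=1,\dots,m$. The right-hand side telescopes and $C_0(\mathbf B_0)=0$, so
$s\,P^{\otimes n}(B_m)\le\EE\,C_m(\mathbf B_m)\le N_\cF(m)$ by \eqref{eq:CN}.\qed

\subsection{An auxiliary lemma on products}

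The remaining results require only deterministic lower bounds on $W_n$.

\begin{lemma}\label{lem:analytic}
Let $y_1,\dots,y_n\in[0,1]$ have mean $\bar y$ and variance $V=n^{-1}\sum_i(y_i-\bar y)^2$. Let $p\in(\bar y,1]$ and
$\Delta=p-\bar y$. For $\lambda\ge0$ with $\lambda(1-p)<1$, set
\[
w(\lambda)=\frac1n\sum_{i=1}^n\log(1+\lambda(p-y_i)),
\]
and let $\kappa=\max_{\lambda\in[0,1]}w(\lambda)$.
\begin{enumerate}[label=(\roman*)]
\item $\kappa\ge\Delta^2/\{2p(1-\bar y)\}$.
\item If $\bar y\ge p^{r+1}$, then $w(\lambda)\ge\kl(\bar y,p)$ for some $\lambda\in[0,\Lambda_r(p)]$.
\item If $0<\varepsilon<\Delta$ and $\theta=e^{4\varepsilon}-1\le r$, then $w(\lambda)>2\varepsilon^2$ for some
$\lambda\in[0,\theta\wedge\Lambda_r(p)]$.
\item $\Delta\le\sqrt{2V\kappa}+\kappa/\log2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $y\mapsto\log(1+\lambda(p-y))$ is concave on $[0,1]$, hence above its chord. Therefore
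\[
w(\lambda)\ge\phi(\lambda):=(1-\bar y)\log(1+\lambda p)+\bar y\log(1-\lambda(1-p)).
\]

\noindent\emph{Proof of (i).} Put $\rho=p(1-\bar y)>0$. Since $\rho-\Delta=\bar y(1-p)\ge0$, we have $\Delta/\rho\le1$. For
$0\le\lambda\le\Delta/\rho$,
\[
0\le(\Delta-\lambda\rho)(1+\lambda p)\le\Delta+\lambda p\Delta-\lambda\rho=\Delta-\lambda p(1-p).
\]
As $0<1-\lambda(1-p)\le1$, it follows that
\[
\phi'(\lambda)=\frac{\Delta-\lambda p(1-p)}{(1+\lambda p)(1-\lambda(1-p))}\ge\Delta-\lambda\rho .
\]
Integrating from $0$ to $\Delta/\rho$ gives $\phi(\Delta/\rho)\ge\Delta^2/(2\rho)$.

\medskip\noindent\emph{Proof of (ii).} The assumption forces $p<1$ and $\bar y>0$. Take $\lambda=\Delta/\{p(1-p)\}$. Then
$1+\lambda p=(1-\bar y)/(1-p)$ and $1-\lambda(1-p)=\bar y/p$, so $\phi(\lambda)=\kl(\bar y,p)$. The condition
$\lambda\le\Lambda_r(p)=(1-p^r)/(1-p)$ is equivalent to $\bar y\ge p^{r+1}$.

\medskip\noindent\emph{Proof of (iii).} Take $\lambda=\theta/\{1+(1-p)\theta\}\le\theta$. If $p=1$, then $\lambda\le r=\Lambda_r(1)$. If $p<1$, then
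\[
(1-p)\lambda=1-\frac1{1+(1-p)\theta}\le1-e^{-r(1-p)}\le1-p^r,
\]
so again $\lambda\le\Lambda_r(p)$. With this choice, $1+\lambda p=1/(1-p+pe^{-4\varepsilon})$ and
$1-\lambda(1-p)=e^{-4\varepsilon}(1+\lambda p)$. Hoeffding's lemma \citep{hoeffding1963} states that
$\log(1-p+pe^{x})\le px+x^2/8$ for all real $x$. Hence
\[
\phi(\lambda)=-4\varepsilon\bar y-\log(1-p+pe^{-4\varepsilon})\ge4\varepsilon\Delta-2\varepsilon^2>2\varepsilon^2 .
\]

\noindent\emph{Proof of (iv).} By (i), $\kappa>0$. For $0\le\mu\le1/(1+\Delta)$, the number $\lambda=\mu/(1-\mu\Delta)$ lies in $[0,1]$, and
\[
1+\lambda(p-y_i)=\frac{1+\mu(\bar y-y_i)}{1-\mu\Delta}.
\]
For $x\ge-\mu$, we have $x-\log(1+x)=\int_0^xu(1+u)^{-1}\mathrm du\le x^2/\{2(1-\mu)\}$. Applying this to $x=\mu(\bar y-y_i)$ and averaging
over $i$ gives
\begin{equation}\label{eq:mu}
-\log(1-\mu\Delta)\le\kappa+\frac{\mu^2V}{2(1-\mu)} .
\end{equation}
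If $\sqrt V\ge\Delta\sqrt{2\kappa}$, then $\mu=\sqrt{2\kappa}/(\sqrt V+\sqrt{2\kappa})$ is admissible. The left-hand side of \eqref{eq:mu} is at least
$\mu\Delta$, so
\[
\Delta\le\frac\kappa\mu+\frac{\mu V}{2(1-\mu)}=\kappa+\sqrt{2V\kappa}.
\]
If $\sqrt V<\Delta\sqrt{2\kappa}$, take $\mu=1/(1+\Delta)$. Since $\Delta\le1$, \eqref{eq:mu} yields
\[
\Delta\log2\le\log(1+\Delta)\le\kappa+\frac V{2\Delta}\le\kappa+\frac12\sqrt{2V\kappa}.
\]
In both cases (iv) follows, because $1/2<\log2<1$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:sets}, \ref{th:chernoff} and~\ref{th:functions}}

It suffices to treat functions, since sets correspond to indicators. We apply Lemma~\ref{lem:analytic} with $y_i=f(Z_i)$ and $p=P(f)$, so
that $\bar y=P_n(f)$ and $W_n(f,\lambda)=e^{nw(\lambda)}$.

\medskip\noindent\emph{Relative deviations.}
If $P(f)-P_n(f)>t\sqrt{P(f)(1-P_n(f))/n}$, then $\Delta>0$, and Lemma~\ref{lem:analytic}(i) gives $W_n(f,\lambda)>e^{t^2/2}$ for some
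$\lambda\in[0,1]$. The first inequality of Theorem~\ref{th:functions} thus follows from Theorem~\ref{th:product} with $r=1$ and $s=e^{t^2/2}$.

The second inequality is the first one for the class $1-\cF=\{1-f:f\in\cF\}$. Indeed, as $\cF$ is countable, almost surely
\[
\ind\{U_i<1-f(Z_i)\}=1-\ind\{1-U_i<f(Z_i)\}\qquad\text{for all $i$ and $f$.}
\]
The variables $1-U_i$ are again uniform, and therefore
\begin{equation}\label{eq:complement}
N_{1-\cF}=N_\cF .
\end{equation}

\noindent\emph{The bounds of Theorem~\ref{th:chernoff}.}
Part (i) follows from Lemma~\ref{lem:analytic}(ii) and Theorem~\ref{th:product} with $s=e^u$. The first claim of part (ii) follows from
Lemma~\ref{lem:analytic}(iii) and Theorem~\ref{th:product} with $s=e^{2n\varepsilon^2}$.

For the second claim of (ii), let $\theta\le1$. The number $\lambda$ given by Lemma~\ref{lem:analytic}(iii) is at most $\theta$, and
$W_n(f,\lambda)=W_n(\theta f,\lambda/\theta)$. Theorem~\ref{th:product}, applied with $r=1$ to $\theta\cF=\{\theta f:f\in\cF\}$, then gives the factor
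$N_{\theta\cF}(n)$. An index $i$ with $U_i\ge\theta$ takes the value $0$ in every trace of $\theta\cF$. The number $R$ of other indices is binomial
with parameters $n$ and $\theta$. On these indices, the traces of $\theta\cF$ are those of $\sg(\cF)$ on the points $(Z_i,U_i/\theta)$. By the
Sauer--Shelah lemma,
\[
N_{\theta\cF}(n)\le\EE\sum_{k=0}^v\binom Rk=\sum_{k=0}^v\binom nk\theta^k .
\]
For indicators, these are the traces of $\cA$ on the points $Z_i$, so $v$ may be taken to be the VC dimension of $\cA$.

For part (iii), if $P_n(f)=0$ and $p=P(f)>\varepsilon$, then
\[
W_n(f,\Lambda_r(p))=(1+p+\dots+p^r)^n>(1+\varepsilon+\dots+\varepsilon^r)^n,
\]
and Theorem~\ref{th:product} applies once more.\qed

\subsection{Proof of Proposition~\ref{prop:opt}}

Take $n=1$ and a single set $A$ with $P(A)=p\in(0,1)$. For small $t$, the lower-tail event has probability $1-p$ and the upper-tail event
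has probability $p$. As $p$ is arbitrary, $C\ge1$ in both cases.

Next let $A_1,\dots,A_M$ be a partition of $S$ into $M\ge2$ sets of probability $1/M$. Let $\xi_1,\dots,\xi_M$ be independent standard normal
variables, with average $\bar\xi$. By the central limit theorem, as $n\to\infty$,
\[
\left(\sqrt n\,\frac{P(A_j)-P_n(A_j)}{\sqrt{P(A_j)}}\right)_{j\le M}\longrightarrow(\xi_j-\bar\xi)_{j\le M}\qquad\text{in distribution.}
\]
By Slutsky's lemma and the symmetry of the limit, the same holds with $P$ and $P_n$ exchanged. For $\cA=\{A_1\}$, we obtain
$\PP(\xi_1-\bar\xi>t)\le Ce^{-bt^2}$. Letting $M\to\infty$ and then $t\to\infty$ shows that $b\le1/2$. For $\cA=\{A_1,\dots,A_M\}$, we have
$\Sh_\cA(n)\le M$, so
\[
\PP\Bigl(\max_{j\le M}\xi_j-\bar\xi>t\Bigr)\le CM^ae^{-bt^2}.
\]
Take $t^2=2(1-\eta)\log M$ with $\eta\in(0,1)$. The left-hand side tends to $1$ as $M\to\infty$, whence $a\ge2b(1-\eta)$, and so $a\ge2b$.

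Finally, with $x=\Sh_\cA(n)e^{-t^2/2}$, these constraints give $C\,\Sh_\cA(n)^ae^{-bt^2}\ge x^{2b}\ge1\wedge x$.\qed

\subsection{Proof of Corollary~\ref{cor:bernstein}}

Apply Theorem~\ref{th:product} with $r=1$ and $s=e^\ell$. With probability at least $1-\delta$, every $f$ such that $P(f)>P_n(f)$ satisfies
$\kappa\le\ell/n$, in the notation of Lemma~\ref{lem:analytic}. Parts (i) and (iv) of that lemma give the first statement.

By \eqref{eq:complement}, the same argument applies to $1-\cF$, and $V_n(1-f)=V_n(f)$. This gives the first and third bounds of the second
statement. If $x=n(P_n(f)-P(f))$ is positive, the first of these bounds reads $x^2\le2\ell(nP(f)+x)$. Hence
\[
x\le\ell+\sqrt{\ell^2+2nP(f)\ell}\le2\ell+\sqrt{2nP(f)\ell},
\]
which is the remaining bound.\qed

\subsection{Proof of Lemma~\ref{lem:kernel}}

Fix points $(z_i,y_i)$, $i\le n$. The $i$th point lies in the subgraph indexed by $(x,h)$ if and only if $(x-z_i)/h\in\{K>y_i\}$. By
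\eqref{eq:kernel}, this is decided by the signs, in $\{-,0,+\}$, of the quantities $x-z_i-ch$, where $c$ ranges over at most $2q$ finite
endpoints. The number of traces is therefore at most the number of sign vectors of $m\le2qn$ nonconstant affine functions of
$(x,h)\in\mathbb R^2$.

Add these functions one at a time. The regions on which the first $l-1$ functions have constant signs are convex. At most $2l-1$ of them meet
the line on which the $l$th function vanishes. Each of those splits into at most three regions, and the others do not split. The number of
sign vectors is thus at most $1+\sum_{l=1}^m2(2l-1)=2m^2+1\le8q^2n^2+1$.\qed

\subsection{Proof of Theorem~\ref{th:kde}}

Let $\cF$ consist of the functions $\psi_{x,h}(z)=K((x-z)/h)$ with $(x,h)\in T$. Then
\[
P_n(\psi_{x,h})=h\hat f_{n,h}(x),\qquad P(\psi_{x,h})=hf_h(x),\qquad V_n(\psi_{x,h})=h^2\hat\sigma^2_{n,h}(x).
\]
By Lemma~\ref{lem:kernel}, $\log(N_\cF(n)/\delta)\le2L$, so Corollary~\ref{cor:bernstein} applies with $\ell=2L$. Recall that $V_n\le P_n$. With
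probability at least $1-2\delta$, we have for all $\psi\in\cF$
\[
n|P_n(\psi)-P(\psi)|\le\left(\sqrt{4n(P_n(\psi)\wedge P(\psi))L}+4L\right)\wedge\left(\sqrt{4nV_n(\psi)L}+\frac{2L}{\log2}\right).
\]
Dividing by $nh$ and using $2/\log2<3$ gives both bounds. If $K$ is continuous, then by dominated convergence both sides of each bound are
continuous in $(x,h)$. The bounds then extend from a countable dense set to $\mathbb R\times(0,\infty)$.\qed

\end{document}
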